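# Partial duality of hypermaps, one flag at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chmutov and Vignes-Tourneret defined the partial dual of a hypermap by a cut-and-paste construction. Their main result is that this construction is well defined and has explicit descriptions by edge-coloured graphs, by involutions on flags, and by rotations of half-edges. We deduce all of this from one local observation: where three cells meet, the union of two corners has the same boundary as the third. The proof starts from their geometric definition and covers all hypermaps, orientable or not. We also derive their genus formula.

## 1. Known results and what is new

Partial duality was introduced for ribbon graphs by Chmutov [C]. Chmutov and Vignes-Tourneret [CV] extended it to hypermaps. They report that Smith [S] found the extension independently, without the permutation or genus formulas.

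The main result of [CV, §2] is Theorem 1 below. Their proof has three separate geometric arguments:

1. Independence of an auxiliary choice is proved by splitting the face boundaries into three classes of arcs and following each class through the construction.
2. The rotation formulas are proved by relabelling half-edges and tracing the oriented boundaries of the new vertices and hyperedges.
3. The exchange of hyperedges and faces at a flag is read from the construction and the figures of the second argument. It gives the involution and coloured-graph descriptions.

For ordinary maps, dualised along edges, Ellingham and Zha [EZ, Propositions 2.2 and 2.3] gave a short proof of the coloured-graph description. They first determine the new vertex and face boundaries by a calculation with symmetric differences. They then split the arcs into five classes and intersect the boundaries to find the new colours. They also remark that passing to a complementary region shows the symmetry between vertices and faces, and that the colour exchange preserves orientability. We use versions of both remarks.

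The later papers [EMN, HM, LC] take a combinatorial description as the definition of partial duality. Liu and Chen [LC] derive from such a definition another genus formula, in terms of spanning sub-hypermaps.

**What is new** is the proof of Theorem 1, not its statement. We prove the exchange in item 3 first, directly from the definition, by inspecting a single flag. This makes the first argument of [CV] unnecessary and replaces the second by a substitution. It also avoids the global boundary calculation of [EZ], since we never need to identify a whole face of the dual.

No result from these papers is assumed. Section 4 proves the genus formula for completeness. The count there is essentially that of [CV], and I claim no novelty for it.

## 2. Definitions and statement

### The three models

The following dictionary is classical (see [W, L] and the survey in [CV, §1]). Permutations act from right to left, and indices are taken modulo 3.

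A *hypermap* $H$ is a decomposition of a compact closed surface into finitely many closed discs, called *cells*. Each cell has type 0 (vertex), 1 (hyperedge) or 2 (face). Cells of the same type are disjoint, and cells of different types meet only along boundary arcs. The cell boundaries form a cubic multigraph $\Gamma$. We call its nodes *flags* and its edges *arcs*.

**Colours.** At each flag three arcs meet, and between them lie three *corners*, one of each type. The *colour* of an arc is the type of cell that it does not border. If $a_0,a_1,a_2$ are the arcs of colours $0,1,2$ at a flag, then the corner of type $i$ is bounded by the two arcs other than $a_i$.

The cell boundaries are thus the two-coloured cycles of $\Gamma$. Attaching a disc to each of these cycles recovers $H$ from the coloured graph. The same procedure turns any properly 3-edge-coloured cubic graph into a hypermap.

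**Involutions.** The involution $\tau_i$ exchanges the two ends of every arc of colour $i$.

**Rotations.** An orientation of $H$ directs all cell boundaries so that the two cells on each arc traverse it in opposite directions. At a flag there are therefore just two possibilities:

- for every $i$, the type-$i$ boundary enters by $a_{i-1}$ and leaves by $a_{i+1}$;
- all three boundaries run the opposite way.

Call the flag *positive* in the first case and *negative* in the second. A boundary that leaves one end of an arc enters the other, so every arc joins flags of opposite signs. Conversely, given any signing with this property, the rule above directs the cell boundaries coherently. Hence orientations of $H$ correspond to bipartitions of $\Gamma$ into positive and negative flags.

The *half-edges* are the arcs of colour 2, and we name each by its positive end. The rotation $\sigma_i$ sends a positive flag to the next positive flag around its type-$i$ cell. So $\sigma_i=\tau_{i-1}\tau_{i+1}$ on positive flags:
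$$
\sigma_V=\sigma_0=\tau_2\tau_1,\qquad
\sigma_E=\sigma_1=\tau_0\tau_2,\qquad
\sigma_F=\sigma_2=\tau_1\tau_0. \tag{1}
$$

### The partial dual

This is the definition of [CV, §2.1]. Let $S$ be a set of cells of one type $k$, and choose an auxiliary type $j\ne k$.

1. Let $N$ be the union of the cells in $S$ and all cells of type $j$. Take its boundary $\partial N$.
2. Fill each component of $\partial N$ with a new disc. These discs are the new cells of type $j$.
3. Take a copy of every cell of type $k$. Attach it to the new discs along the arcs that the original cell shares with $\partial N$. These copies are the new cells of type $k$.
4. Cap each boundary component of the resulting surface with a disc. The caps are the new cells of the third type.

The result is the *partial dual* $H^S$. Let $X_S$ be the set of flags on the cells of $S$. Primes will refer to $H^S$.

**Theorem 1** (Chmutov and Vignes-Tourneret). *Let $H$ be any hypermap and $S$ any set of its cells of type $k$.*

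**(a)** *The construction produces a hypermap, which does not depend on the auxiliary type.*

**(b)** *The coloured graph of $H^S$ is obtained from that of $H$ by exchanging the two colours other than $k$ on the boundary of each cell in $S$. The underlying graph is unchanged.*

**(c)** *We have $\tau'_k=\tau_k$. The other two involutions are exchanged on $X_S$ and unchanged elsewhere.*

**(d)** *$H^S$ is orientable if and only if $H$ is. If $H$ is oriented, then $H^S$ has an orientation with the same positive flags, and*
$$
(\sigma'_V,\sigma'_E,\sigma'_F)=
\begin{cases}
(\sigma_{\bar S}\sigma_S^{-1},\ \sigma_E\sigma_S,\ \sigma_S\sigma_F)&\text{if } k=0,\\
(\sigma_S\sigma_V,\ \sigma_{\bar S}\sigma_S^{-1},\ \sigma_F\sigma_S)&\text{if } k=1,\\
(\sigma_V\sigma_S,\ \sigma_S\sigma_E,\ \sigma_{\bar S}\sigma_S^{-1})&\text{if } k=2.
\end{cases}
$$
*Here $\sigma_S$ is the product of the cycles of $\sigma_k$ belonging to $S$, and $\sigma_{\bar S}$ is the product of its other cycles.*

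## 3. Proof of Theorem 1

A cyclic shift of the indices preserves the construction, the signs and the formulas (1), and it permutes the three cases of (d). So assume $k=0$.

**Parts (a), (b) and (c).** Take hyperedges as the auxiliary type. All gluing is along arcs of $\Gamma$, and every arc ends at a flag. It therefore suffices to inspect the construction at an arbitrary flag $x$, with arcs $a_0,a_1,a_2$.

- If $x\notin X_S$, then near $x$ the set $N$ is the hyperedge corner. Its boundary is $a_0a_2$.
- If $x\in X_S$, then near $x$ the set $N$ consists of all corners except the face corner. Its boundary is that of the face corner, $a_0a_1$.

The new hyperedge runs along this pair of arcs, and the copied vertex runs along $a_1a_2$. The two pairs share exactly one arc. So Step 3 joins two corners into a half-disc bounded by the remaining pair, and Step 4 attaches a face along that pair:

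| | vertex corner | hyperedge corner | face corner |
|---|---|---|---|
| in $H$ | $a_1a_2$ | $a_0a_2$ | $a_0a_1$ |
| in $H^S$, for $x\notin X_S$ | $a_1a_2$ | $a_0a_2$ | $a_0a_1$ |
| in $H^S$, for $x\in X_S$ | $a_1a_2$ | $a_0a_1$ | $a_0a_2$ |

The three new corners close up around $x$, and each arc borders two cells of different types. Hence $H^S$ is a hypermap with graph $\Gamma$. By the table, $a_0$ keeps its colour, while $a_1$ and $a_2$ exchange colours exactly when $x\in X_S$. This proves (b), and (c) restates (b).

This outcome is symmetric in types 1 and 2. Choosing faces as the auxiliary type therefore gives the same coloured graph, and so the same hypermap. This proves (a).

**Part (d).** The graph is unchanged, so its bipartitions are unchanged. This proves the assertions about orientations.

The set $X_S$ is invariant under $\tau_1$ and $\tau_2$. Let $\rho$ equal $\tau_2\tau_1$ on $X_S$ and the identity elsewhere, so that $\rho$ restricts to $\sigma_S$ on positive flags. Part (c) says that $\tau'_2=\tau_2\rho$ and $\tau'_1=\rho\tau_1$. Substituting in (1) gives
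$$
\sigma'_E=\tau_0\tau_2\rho=\sigma_E\sigma_S,\qquad
\sigma'_F=\rho\tau_1\tau_0=\sigma_S\sigma_F .
$$
Finally, exchanging $\tau_1$ and $\tau_2$ on $X_S$ inverts $\tau_2\tau_1$ there. Hence $\sigma'_V=\sigma_{\bar S}\sigma_S^{-1}$. ∎

### Remarks

These remarks relate the theorem to the wording of [CV]. The proof does not depend on them.

**Conventions.** The orientation and labels in (d) are those of [CV, §2.2], where $k=0$. There the new hyperedges are oriented as $\partial N$. This directs their 0-arcs towards the positive ends, as our orientation does. At a vertex of $S$, they give each new half-edge the label of the old half-edge preceding it. At a positive flag $x\in X_S$, the old vertex boundary enters by the old half-edge $a_2$ and leaves by the new half-edge $a_1$, and we name both $x$.

**A misprint.** Let $\tau_i^S$ be the product of the transpositions of $\tau_i$ on $X_S$, for $k=0$ and $i=1,2$. Then (c) reads
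$$\tau'_1=\tau_1\tau_1^S\tau_2^S,\qquad \tau'_2=\tau_2\tau_2^S\tau_1^S.$$
The arXiv text of [CV, §2.3] prints the last two factors of $\tau'_2$ in the opposite order. Its verbal statement and worked example agree with (c).

**Elementary properties.** By (b), the cells of type $k$ keep their boundary cycles, and hence their valencies. Also $(H^S)^T=H^{S\triangle T}$ for any two sets $S,T$ of such cells. Taking all cells of type $k$ exchanges the other two types everywhere, which is classical duality.

## 4. The genus formula

A hypermap $K$ with $2n$ flags has $3n$ arcs, so its Euler characteristic is
$$
\chi(K)=\#\{\text{cells of }K\}-n. \tag{2}
$$
Its Euler genus is $\gamma(K)=2c(K)-\chi(K)$, where $c(K)$ is the number of components.

Let $S$ have type $k$, and put $n_S=|X_S|/2$. Fix a colour $t\ne k$, and let $u$ be the third colour. From each $tk$-cycle that meets $X_S$, delete the $t$-arcs lying on cells of $S$. What remains is a family of disjoint paths, whose ends are exactly the flags in $X_S$.

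Let $K_t$ be the coloured graph made of the boundary cycles of $S$, together with one $k$-arc joining the ends of each of these paths. This is the graph denoted $\Gamma_s[S;tk]$ in [CV, §3]. Let $b_t$ be its number of $tk$-cycles.

**Theorem 2** (Chmutov and Vignes-Tourneret). *In passing from $H$ to $H^S$, the number of $tk$-cycles changes by*
$$
\Delta_t=-2b_t-|S|+n_S-\gamma(K_t)+2c(K_t).
$$
*Moreover,*
$$
\gamma(H^S)-\gamma(H)=-\sum_{t\ne k}\Delta_t .
$$

*Proof.* By Theorem 1(b), the $tk$-cycles avoiding $X_S$ are unchanged. The others consist of the paths above, joined by the $t$-arcs of $S$ in $H$ and by the former $u$-arcs of $S$ in $H^S$. They therefore correspond to the $tk$-cycles and the $uk$-cycles of $K_t$, respectively.

So $K_t$ has $|S|$, $b_t$ and $b_t+\Delta_t$ cells of its three types. By (2),
$$
2c(K_t)-\gamma(K_t)=|S|+2b_t+\Delta_t-n_S,
$$
which is the first formula.

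The hypermaps $H$ and $H^S$ have the same numbers of flags, components and type-$k$ cells. Applying (2) to both gives the second formula. ∎
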